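\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=red!50!black,citecolor=green!45!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{mdresult}{Result}
\newenvironment{result}{\begin{mdframed}[backgroundcolor=lightgray!40,hidealllines=true]\begin{mdresult}}{\end{mdresult}\end{mdframed}}

\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mate}{\operatorname{mate}}
\newcommand{\Sweep}{\textnormal{\textsf{Sweep}}}
\SetKwFor{Trials}{repeat at most}{times}{}

\title{Maximal Matching in Optimal Time on Graphs of \\ Bounded Neighborhood Independence}
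\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The neighborhood independence number $\beta(G)$ of a graph $G$ is the largest number of pairwise non-adjacent neighbors of a single vertex. Assadi and Solomon (ICALP 2019) showed that, given the adjacency arrays of an $n$-vertex graph, one can find a maximal independent set in $O(n\beta(G))$ time and a maximal matching in $O(n\log n\cdot\beta(G))$ time, and that both problems need $\Omega(n\beta(G))$ time. This left a logarithmic gap for maximal matching.

\smallskip

We close the gap. We give a randomized algorithm that always outputs a maximal matching and runs in $O(n\beta(G))$ time, in expectation and with probability $1-\exp(-\Omega(n^{1/6}))$. It is not told $\beta(G)$. In particular, a maximal matching of a line graph, a unit-disk graph or a claw-free graph can be found in $O(n)$ time, however dense the graph is.

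\smallskip

The bound remains valid when the maximum in the definition of $\beta(G)$ is replaced by the $p$-th power mean over the vertices, for any fixed $p>1$. The logarithm in the earlier bound comes from a coupon-collector effect, which we avoid by using augmenting paths of length at most five.
\end{abstract}

\section{Introduction}\label{sec:intro}

A maximal independent set (MIS) and a maximal matching (MM) can each be found greedily in time linear in the number of edges. On general graphs nothing substantially better is possible: Assadi, Chen, and Khanna~\cite{ACK19} proved that both problems require $\Omega(n^2)$ time, even with randomization. The size of a matching can be estimated much faster (see~\cite{Beh21}), but such estimates do not produce the matching.

Assadi and Solomon~\cite{AS19} showed that this barrier disappears when no vertex has many pairwise non-adjacent neighbors. Writing $\beta(G)$ for the largest number of such neighbors, they solved MIS in $O(n\beta(G))$ time and MM in $O(n\log n\cdot\beta(G))$ time, and gave a lower bound of $\Omega(n\beta(G))$ for both. Since $\beta(G)$ is constant on many dense graphs, including line graphs and unit-disk graphs, these running times can be far below the input size. Their work determines the complexity of MIS, and leaves the following question for MM:
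\begin{quote}
\emph{Can a maximal matching be found in $O(n\beta(G))$ time?}
\end{quote}

Milenkovi\'c and Solomon~\cite{MS20} later reached this running time for a different task, that of finding a $(1+\eps)$-approximate maximum matching for fixed $\eps>0$. Such a matching need not be maximal. It may leave a constant fraction of the vertices unmatched, and it is the last few unmatched vertices that cause the logarithm. To our knowledge, the bound of~\cite{AS19} has remained the best one for MM. In this paper we answer the question affirmatively.

\subsection{Our Contributions}\label{sec:results}

For a vertex $v$, let $\beta(v)$ be the size of a largest independent set among the neighbors of $v$, so that $\beta(G)=\max_v\beta(v)$. To avoid trivialities we assume that $G$ has an edge.

\begin{result}\label{res:main}
There is a randomized algorithm that, given a graph $G$ and no information about $\beta(G)$, always outputs a maximal matching of $G$. It runs in $O(n\cdot\beta(G))$ time in expectation and with probability $1-\exp(-\Omega(n^{1/6}))$.
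\end{result}

We work in the same model as~\cite{AS19}. The graph is stored as adjacency arrays, each in an arbitrary order. Reading the degree of a vertex, reading one array entry, and drawing a uniform integer from a range of size at most $n$ each take constant time. The algorithm cannot ask whether two given vertices are adjacent.

\paragraph{Optimality of the Bound.} For every $\beta$ between $1$ and $\Theta(n)$, any randomized algorithm for MM needs $\Omega(n\beta)$ time on $n$-vertex graphs with $\beta(G)\le\beta$~\cite{AS19,ACK19}. Result~\ref{res:main} therefore shows that the randomized complexity of MM is $\Theta(n\beta)$ throughout this range. Randomization cannot be dropped, as deterministic algorithms need $\Omega(n^2)$ time already for $\beta(G)=2$~\cite[Theorem~3]{AS19}.

\paragraph{Our Algorithm.} The algorithm of~\cite{AS19} is greedy, and it does take $\Omega(n\log n)$ time on a clique, so a better analysis of it cannot give Result~\ref{res:main}. Our algorithm revises earlier decisions. It exchanges matching edges along alternating paths of length two and augments along paths of length one and five. It can start from any matching, and it never makes the matching smaller.

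\paragraph{From the Maximum to a Mean.} A single vertex can make $\beta(G)$ large. Our analysis in fact depends only on the power mean
\[
\beta_p(G):=\Big(\frac1n\sum_{v\in V}\beta(v)^p\Big)^{1/p}\le\beta(G).
\]

\begin{result}\label{res:mean}
For every fixed $p>1$, a maximal matching can be found in $O(n+n\cdot\beta_p(G))$ time, in expectation and with probability $1-\exp(-n^{\Omega(1)})$, with no information about $\beta_p(G)$.
\end{result}

We set $\beta_\infty(G):=\beta(G)$ and prove both results together in Theorem~\ref{thm:main}. The hidden constants grow as $p$ approaches $1$, and we do not know whether Result~\ref{res:mean} holds for $p=1$.

\subsection{Other Implications}\label{sec:implications}

\begin{enumerate}[(a)]
\item \emph{Vertex cover:} The endpoints of a maximal matching form a vertex cover of at most twice the minimum size. Such a cover can now be found in $O(n\beta(G))$ time, a factor of $\log n$ faster than in~\cite{AS19}.

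\item \emph{Matchings that are both maximal and nearly maximum:} For fixed $\eps>0$ and known $\beta(G)$, the algorithm of~\cite{MS20} finds a $(1+\eps)$-approximate maximum matching with high probability in $O(n\beta(G))$ time. Starting our algorithm from its output gives, in the same time bound, a matching that is $(1+\eps)$-approximate and also maximal.

\item \emph{Graphs with exceptional vertices:} Fix $\eps>0$, and suppose that all but $n/\beta(G)^{1+\eps}$ vertices have $\beta(v)=O(1)$. Then $\beta_{1+\eps}(G)=O(1)$, so Result~\ref{res:mean} gives an $O(n)$-time algorithm even if $\beta(G)$ is polynomial in $n$.
\end{enumerate}

\subsection*{Preliminaries and Notation}

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges. We write $N(v)$ for the set of neighbors of $v$. For $S\subseteq V$ we write $\deg_S(v):=|N(v)\cap S|$ and $\vol(S):=\sum_{v\in S}\deg(v)$. Given a matching $M$, a vertex is \emph{free} if it is unmatched, $U$ is the set of free vertices, and $\mate(v)$ is the partner of a matched vertex $v$.

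By H\"older's inequality, for every $p\in(1,\infty]$ and $Z\subseteq V$,
\begin{equation}\label{eq:holder}
\sum_{z\in Z}\beta(z)\le n\,\beta_p(G)\cdot\big(|Z|/n\big)^{1-1/p}.
\end{equation}
Neighborhood independence enters our proofs only through the following weighted form of the Caro--Wei bound~\cite{Caro79,Wei81}. Its proof is the argument behind Lemma~4.3 of~\cite{AS19}.

\begin{lemma}\label{lem:cw}
For any two sets $S,Z\subseteq V$,
\[
\sum_{x\in S}\frac{\deg_Z(x)}{\deg_S(x)+1}\le\sum_{z\in Z}\beta(z).
\]
\end{lemma}
\begin{proof}
Order $S$ uniformly at random, and let $I$ consist of the vertices of $S$ that precede all their neighbors in $S$. A vertex $x\in S$ lies in $I$ with probability $1/(\deg_S(x)+1)$, so the left side is the expectation of $\sum_{x\in I}\deg_Z(x)=\sum_{z\in Z}\deg_I(z)$. The set $I$ is always independent, so $\deg_I(z)\le\beta(z)$ for each $z$.
\end{proof}

\section{Technical and Conceptual Highlights}\label{sec:highlights}

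This section is informal, and the proofs do not depend on it. Write $\beta=\beta(G)$. It is enough to find a matching with $\vol(U)=O(n\beta)$, because we can then afford to read the arrays of all free vertices and finish greedily.

Suppose first that $G$ is regular and that $k$ vertices are free, with $\vol(U)$ much larger than $n\beta$. By Lemma~\ref{lem:cw}, a random neighbor of a typical free vertex is free with probability $\Omega(k/(n\beta))$. Sampling neighbors therefore halves $k$ in $O(n\beta)$ time, and the logarithm in~\cite{AS19} counts the halvings. The loss is real. In a clique with $k\ge5$ free vertices, an iteration of their algorithm succeeds with probability $(k-1)/(n-1)$, so it makes $\Omega(n\log n)$ iterations in expectation.

We make each free vertex a larger target. If $a$ is a matched neighbor of a free vertex $u$, then $x=\mate(a)$ can act as a \emph{substitute} for $u$: matching $u$ to $a$ would free $x$. An edge between substitutes of two different free vertices completes an augmenting path of length five; see Figure~\ref{fig:link}. If each free vertex has $t$ substitutes of its own, we can apply Lemma~\ref{lem:cw} to a set of $tk$ vertices, and a halving takes only $O(n\beta/t)$ samples. Taking $t$ to be a small power of $n/k$ turns the total cost into a geometric series.

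\begin{figure}[t]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.8pt},free/.style={circle,draw,inner sep=2.5pt}]
\node[free,label=left:$u$] (u) at (0,0) {};
\node[free,label=right:$v$] (v) at (9,0) {};
\foreach \k/\h in {1/0.7,2/0,3/-0.7}{
  \node[dot] (a\k) at (1.6,\h) {};
  \node[dot] (x\k) at (3.2,\h) {};
  \node[dot] (y\k) at (5.8,\h) {};
  \node[dot] (c\k) at (7.4,\h) {};
  \draw (u)--(a\k);
  \draw (v)--(c\k);
  \draw[line width=2pt] (a\k)--(x\k);
  \draw[line width=2pt] (y\k)--(c\k);
}
\draw[dashed,thick] (x1)--(y1);
\node at (3.2,1.05) {$x$};
\node at (5.8,1.05) {$y$};
\draw[gray,rounded corners] (2.85,-1) rectangle (3.55,1.35);
\draw[gray,rounded corners] (5.45,-1) rectangle (6.15,1.35);
\node at (3.2,-1.35) {$X_u$};
\node at (5.8,-1.35) {$X_v$};
\end{tikzpicture}
\caption{Free vertices $u$ and $v$ with their sets of substitutes $X_u$ and $X_v$. Thick edges are in the matching. Any edge $(x,y)$ between $X_u$ and $X_v$ completes an augmenting path from $u$ to $v$.}
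\label{fig:link}
\end{figure}

Two difficulties remain. The first is that free vertices compete for substitutes, and the graph need not have any expansion. A free vertex may find that most of its neighbors are already taken. However, the taken vertices form a small set $Z$. If many free vertices send most of their edges into $Z$, then Lemma~\ref{lem:cw}, applied with this $Z$, forces many edges among them. Sampling finds those edges and matches the vertices directly.

The second difficulty is that degrees vary. A substitute of much smaller degree than $u$ is too weak for the argument above, but in that case we simply free it in place of $u$, which lowers $\vol(U)$. More seriously, the halving process only shows that $O(n\beta/d)$ free vertices have degree at least $d$, for each $d$. Summing over the degree scales gives $\vol(U)=O(n\beta\log n)$, and the logarithm is back. To remove it we run the procedure once more, on all scales at the same time, giving more substitutes to vertices of higher degree. The bounds on the separate scales make this last run affordable. A single application of Lemma~\ref{lem:cw} to the substitutes of all scales then shows that the scales share one budget of $O(n\beta)$.

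\subsubsection*{Technical Comparison with Prior Work}

The closest work is~\cite{AS19}, from which we take the use of random neighbors, Lemma~\ref{lem:cw}, and the doubling search for $\beta(G)$. The algorithm of~\cite{MS20} samples a sparse subgraph non-adaptively and approximates a maximum matching in it. Ours is adaptive and spends more samples on the vertices that stay free longer.

The idea of enlarging the target to beat the coupon collector appears in the work of Nenadov, Steger, and Su~\cite{NSS21}. They find a perfect matching in $O(n)$ time in an Erd\H{o}s--R\'enyi graph whose average degree is at least a large multiple of $\log n$. When $k$ vertices on one side of a bipartition are free, they expose $\min\{\sqrt{n/k},\log n\}$ neighbors of each. Their analysis uses the expansion of the random graph and the fact that a new neighbor is uniformly distributed. Neither property is available on our worst-case inputs.

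Moving a free vertex across a random edge is the basic step of the alternating walks of Goel, Kapralov, and Khanna~\cite{GKK10} and of Dani and Hayes~\cite{DH25}, which find perfect or nearly perfect matchings in regular graphs in $O(n\log n)$ time. Degree classes have been combined with neighborhood independence in the congested clique model by Censor-Hillel, Even, Flin, and Halld\'orsson~\cite{CEFH25}. What is new here is the treatment of the two difficulties above.

\section{Sweeping the Free Vertices}\label{sec:sweep}

This section describes and analyzes our main subroutine. Fix $p\in(1,\infty]$, abbreviate $\beta_p:=\beta_p(G)$, and define the constants
\[
\theta:=1-1/p,\qquad \kappa:=\lceil 2+3/\theta\rceil,\qquad q:=2^\kappa .
\]
Then $q\ge32$ and $(4/q)^\theta\le1/8$. For Result~\ref{res:main} the reader may take $p=\infty$, $\theta=1$, $\kappa=5$ and $q=32$. Asymptotic notation hides factors that depend only on $p$.

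The subroutine has an integer parameter $b\ge4$, which plays the role of a guess for a constant multiple of $\beta_p$. The \emph{level} $\ell(v)$ of a vertex is the largest $i\ge1$ with $\deg(v)\ge bq^i$, or $0$ if there is none. Thus $\deg(v)<bq^{\ell(v)+1}$ for every $v$. Let $U_{\ge i}$ be the set of free vertices of level at least $i$. For $i\ge1$ put
\[
t_i:=4^i,\qquad \varphi_i:=\frac{t_i}{bq^i},\qquad s_i:=\frac{q2^i}{\varphi_i}=qb\,(q/2)^i .
\]
Here $t_i$ is a number of substitutes, $s_i$ is a number of trials, and $\varphi_i$ is a success probability that $s_i$ trials are very unlikely to miss.

A call $\Sweep(L,R)$, where $1\le L\le R\le\log_2n$, acts on the free vertices of level at least $L$ and treats all levels above $R$ as level $R$. Accordingly, the \emph{rank} of a vertex in this call is $r(v):=\min\{\ell(v),R\}$. The call has two phases, shown in Algorithm~\ref{alg:sweep}. In the \emph{growing} phase each free vertex $u$ tries to collect a set $X_u$ of substitutes, and the matching edges it uses are \emph{reserved} by putting their endpoints in a set $Z$. In the \emph{linking} phase we look for edges between these sets. A \emph{turn} is one execution of a \textbf{repeat} loop, a \emph{trial} is one iteration of that loop, and the rank of a turn is the rank of its vertex $u$.

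\begin{algorithm}[t]
\DontPrintSemicolon
\caption{$\Sweep(L,R)$.}\label{alg:sweep}
\KwIn{A graph $G$, a matching $M$ (modified in place), and the parameter $b$.}
Set $Z\leftarrow\emptyset$. Initially no vertex is \emph{ready}.\;
\For(\tcp*[f]{growing phase, stage $i$}){$i=R,R-1,\ldots,L$}{
  \ForEach{vertex $u$ of rank $i$ that is free when the loop reaches it}{
    $X_u\leftarrow\emptyset$.\;
    \Trials{$s_i$}{
      Sample $a$ uniformly from $N(u)$.\;
      \uIf{$a$ is free}{Add $(u,a)$ to $M$ and end the turn.\;}
      \ElseIf{$a\notin Z$}{
        $x\leftarrow\mate(a)$.\;
        \eIf{$r(x)<i$}{
          Replace $(a,x)$ by $(u,a)$ in $M$ and end the turn.\label{line:swap}\;
        }{
          Add $a$ and $x$ to $Z$, and add $x$ to $X_u$.\;
          If $|X_u|=t_i$, declare $u$ ready and end the turn.\;
        }
      }
    }
  }
}
\ForEach(\tcp*[f]{linking phase}){ready vertex $u$ that is free when the loop reaches it}{
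  \Trials{$s_{r(u)}$}{
    Sample $x$ uniformly from $X_u$, and then $y$ uniformly from $N(x)$.\;
    \If{$y\in X_v$ for a vertex $v\ne u$ that is ready and free}{
      Augment $M$ along $u,\mate(x),x,y,\mate(y),v$ and end the turn.\label{line:augment}\;
    }
  }
}
\end{algorithm}

We begin with the properties that hold for every outcome of the random choices.

\begin{claim}\label{clm:invariants}
The following hold throughout $\Sweep(L,R)$.
\begin{enumerate}[(i)]
\item The sets $X_u$ are pairwise disjoint, and every $x\in X_u$ has $\deg(x)\ge bq^{r(u)}$.
\item $M$ is a matching of $G$, and $|M|$ never decreases.
\item For every $j\ge1$, the number $|U_{\ge j}|$ never increases.
\item From the start of stage $i$ on, no matched vertex of rank at least $i$ becomes free.
\end{enumerate}
\end{claim}
\begin{proof}
During the growing phase, $Z$ is the set of endpoints of some edges of $M$, and none of these edges is removed from $M$. Hence $a\notin Z$ implies $\mate(a)\notin Z$, and each edge is reserved at most once. Together with the test on $r(x)$, this gives~(i). The two ways of changing $M$ in this phase clearly respect~(ii).

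An augmentation in line~\ref{line:augment} removes only one edge reserved by $u$ and one reserved by $v$. It matches both $u$ and $v$ and frees no vertex. So, by induction, all edges reserved by vertices that are still ready and free remain in $M$. For such a vertex $u$ and $x\in X_u$, the vertex $\mate(x)$ is the neighbor of $u$ through which $x$ was found. The path in line~\ref{line:augment} thus consists of two distinct free vertices and two distinct matching edges, joined by edges of $G$. It is an augmenting path, which proves~(ii).

A vertex becomes free only in line~\ref{line:swap}, where $x$ takes the place of $u$ in $U$. There $r(x)<r(u)\le R$, so $\ell(x)=r(x)<\ell(u)$. This gives~(iii). It also gives~(iv), because the stages run in decreasing order of rank.
\end{proof}

We call $\Sweep(L,R)$ \emph{admissible} if, when it starts,
\begin{equation}\label{eq:admissible}
|U_{\ge i}|\le n/q^{i-1}\qquad\text{for all } L\le i\le R .
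\end{equation}
By Claim~\ref{clm:invariants}(iii) and~(iv), an admissible call has at most $n/q^{i-1}$ growing turns of rank $i$. It has at most as many linking turns of rank $i$.

\begin{claim}\label{clm:sweep-time}
After $O(n)$ preprocessing time for the given $b$, any admissible call $\Sweep(L,R)$ takes $O(nb/2^L+\log n)$ time.
\end{claim}
\begin{proof}
The preprocessing computes all levels, using a table indexed by degree. It also puts the free vertices of each level in a doubly linked list with a size counter. These lists and an array of mates can be updated in constant time per change to $M$. Stage $i$ starts by copying the free vertices of rank $i$ from the lists; by Claim~\ref{clm:invariants}(iv), no other vertex needs a turn in that stage. Each vertex stores whether it is in $Z$, whether it is ready, and which set $X_u$ contains it, if any. We record the marks as we set them and erase them at the end of the call.

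Each trial now takes constant time, and all other work is proportional to the number of trials and copied vertices, plus $O(\log n)$ for visiting the lists. The number of trials is at most
\[
\sum_{i\ge L}\frac{2n}{q^{i-1}}\cdot s_i=2q^2nb\sum_{i\ge L}2^{-i}=O(nb/2^L),
\]
and the same sum bounds the number of copied vertices.
\end{proof}

The next lemma is the main step of the paper. Put $\eta:=\exp\big(-(n/2)^{1/(\kappa+1)}\big)$.

\begin{lemma}\label{lem:sweep}
Suppose that $b\ge26q\beta_p$ and that $\Sweep(L,R)$ is admissible. With probability at least $1-(R-L+1)\eta$, the call ends with
\[
\sum_{u\in U_{\ge L}}q^{r(u)}\le n .
\]
\end{lemma}

Say that a turn \emph{times out} if none of its trials executes the instruction ``end the turn''. To prove the lemma, we distinguish turns that time out by bad luck from those that time out because of the structure of the graph.

\begin{definition}[Promising turns]\label{def:promising}
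A growing turn of a vertex $u$ of rank $i$ is \emph{promising} if, when it starts,
\[
\deg_U(u)\ge\varphi_i\deg(u)\qquad\text{or}\qquad\deg_Z(u)\le\deg(u)/2 .
\]
A linking turn of rank $i$ is \emph{promising} if, when it starts, a single trial has probability at least $\varphi_i$ of reaching line~\ref{line:augment}. A promising turn that times out is \emph{unlucky}.
\end{definition}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
Let $u$ be free at the end of the call, with rank $i\ge L$. By Claim~\ref{clm:invariants}(iv), $u$ has been free ever since stage $i$ started. So $u$ had a growing turn, and either this turn timed out, or $u$ became ready and then had a linking turn that timed out. Hence $u$ is of one of three types:
\begin{itemize}
\item $u$ had an unlucky turn;
\item $u$ is \emph{blocked}: its growing turn timed out and was not promising;
\item $u$ is \emph{stranded}: its linking turn timed out and was not promising.
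\end{itemize}
We use the words blocked and stranded only for vertices that are free at the end of the call. The three claims below bound the three contributions. The first two hold for every outcome of the random choices.

\begin{claim}\label{clm:stranded}
The set $F$ of stranded vertices satisfies $\sum_{u\in F}q^{r(u)}\le2n\beta_p/b$.
\end{claim}
\begin{proof}
Let $S:=\bigcup_{u\in F}X_u$. Fix $u\in F$ and let $i=r(u)$. Every vertex of $F$ is ready and free throughout the linking phase. So a trial of $u$ reaches line~\ref{line:augment} whenever $y\in S\setminus X_u$. As the linking turn of $u$ was not promising,
\[
\frac1{t_i}\sum_{x\in X_u}\frac{\deg_{S\setminus X_u}(x)}{\deg(x)}<\varphi_i .
\]
Each $x\in X_u$ has $\deg_{X_u}(x)+1\le t_i$ and $\deg(x)\ge bq^i$, so $(\deg_{X_u}(x)+1)/\deg(x)\le\varphi_i$. Adding the two bounds gives
\[
\sum_{x\in X_u}\frac{\deg_S(x)+1}{\deg(x)}\le2\varphi_it_i .
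\]
By the Cauchy--Schwarz inequality,
\[
\sum_{x\in X_u}\frac{\deg(x)}{\deg_S(x)+1}\ge\frac{t_i^2}{2\varphi_it_i}=\frac{bq^i}{2}.
\]
We sum this over $u\in F$, using that the sets $X_u$ are disjoint. Lemma~\ref{lem:cw} and Eq.~\eqref{eq:holder}, both with $V$ in the role of $Z$, then give
\[
\frac b2\sum_{u\in F}q^{r(u)}\le\sum_{x\in S}\frac{\deg(x)}{\deg_S(x)+1}\le n\beta_p .\qedhere
\]
\end{proof}

\begin{claim}\label{clm:blocked}
The set $B_i$ of blocked vertices of rank $i$ satisfies $q^i|B_i|\le2^{-i}\cdot12qn\beta_p/b$.
\end{claim}
\begin{proof}
Let $Z_i$ be the set $Z$ at the end of stage $i$. A growing turn of rank $j$ adds at most $2t_j$ vertices to $Z$, so
\[
|Z_i|\le\sum_{j\ge i}\frac{n}{q^{j-1}}\cdot2\cdot4^j=\frac{2qn\,(4/q)^i}{1-4/q}\le3qn\,(4/q)^i .
\]
Since $(4/q)^\theta\le1/8$ and $\theta\le1$, Eq.~\eqref{eq:holder} yields
\begin{equation}\label{eq:reserved}
\sum_{z\in Z_i}\beta(z)\le3q\cdot8^{-i}\cdot n\beta_p .
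\end{equation}

Let $u\in B_i$. All vertices of $B_i$ are free throughout stage $i$, and $Z$ only grows. As the growing turn of $u$ was not promising, we have $\deg_{B_i}(u)<\varphi_i\deg(u)$ and $\deg_{Z_i}(u)>\deg(u)/2$. Moreover $\varphi_i\deg(u)\ge t_i\ge1$. Therefore
\[
\frac{\deg_{Z_i}(u)}{\deg_{B_i}(u)+1}\ge\frac{\deg(u)/2}{2\varphi_i\deg(u)}=\frac1{4\varphi_i}.
\]
Lemma~\ref{lem:cw} for the sets $B_i$ and $Z_i$ shows that $|B_i|\le4\varphi_i\sum_{z\in Z_i}\beta(z)$. The claim follows from Eq.~\eqref{eq:reserved} and $q^i\varphi_i=4^i/b$.
\end{proof}

\begin{claim}\label{clm:unlucky}
For each $i\in\{L,\ldots,R\}$, with probability at least $1-\eta$ there are at most $n/(2(2q)^i)$ unlucky turns of rank $i$.
\end{claim}
\begin{proof}
We first show that, conditioned on any history before it, a promising turn of rank $i$ times out with probability at most $\pi_i:=\exp(-q2^i)$. The matching does not change before the turn ends. So in a promising linking turn, and in a growing turn with $\deg_U(u)\ge\varphi_i\deg(u)$, each trial ends the turn with conditional probability at least $\varphi_i$. In these cases the turn times out with probability at most $(1-\varphi_i)^{s_i}\le\pi_i$.

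The remaining case is a growing turn that starts with $\deg_Z(u)\le\deg(u)/2$. The turn adds at most $2t_i\le bq^i/4\le\deg(u)/4$ vertices to $Z$. Hence each trial samples a vertex outside $Z$ with conditional probability at least $1/4$. Every such trial ends the turn or adds a vertex to $X_u$, so the turn ends at the $t_i$-th such trial at the latest. Since $t_i\le s_i/8$, the Chernoff bound shows that the probability of timing out is at most
\[
\Pr\big[\mathrm{Bin}(s_i,1/4)\le s_i/8\big]\le\exp(-s_i/32)\le\pi_i .
\]
The last step uses $s_i=q2^i\cdot b\,(q/4)^i\ge32\cdot q2^i$.

Now list the turns of rank $i$ in the order in which they occur. There are at most $K:=2n/q^{i-1}$ of them. Let $h:=\lfloor n/(2(2q)^i)\rfloor+1$, so that $K/h\le4q2^i$. For any $h$ fixed positions in the list, the probability that all of them exist and are unlucky is at most $\pi_i^h$, by conditioning on one after another. A union bound shows that there are $h$ or more unlucky turns with probability at most
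\[
\Big(\frac{eK\pi_i}{h}\Big)^h\le\big(4e\cdot q2^i\cdot e^{-q2^i}\big)^h\le\exp(-2^ih),
\]
where we used $4e\,w\,e^{-w}\le e^{-w/2}$ for $w=q2^i\ge64$. Finally, as $q^i=(2^i)^\kappa$,
\[
2^ih\ge\max\Big\{2^i,\ \frac{n/2}{(2^i)^\kappa}\Big\}\ge(n/2)^{1/(\kappa+1)} .\qedhere
\]
\end{proof}

With probability at least $1-(R-L+1)\eta$, the bound of Claim~\ref{clm:unlucky} holds for all ranks. In that case the three claims give
\[
\sum_{u\in U_{\ge L}}q^{r(u)}\le\frac{2n\beta_p}{b}+\sum_{i\ge1}2^{-i}\cdot\frac{12qn\beta_p}{b}+\sum_{i\ge1}q^i\cdot\frac{n}{2(2q)^i}\le\frac{13qn\beta_p}{b}+\frac n2\le n,
\]
which proves Lemma~\ref{lem:sweep}.
\end{proof}

\section{Maximal Matching}\label{sec:mm}

Algorithm~\ref{alg:mm} uses $\Sweep$ in two ways. It first calls it on the levels one at a time, from the lowest to the highest, so that each call makes the next one admissible. It then calls it once on all levels together. We refer to one iteration of the outer loop as the \emph{attempt} with parameter $b$. The matching is carried over from each attempt to the next.

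\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{The Algorithm for Maximal Matching.}\label{alg:mm}
\KwIn{A graph $G$ given by adjacency arrays, and a matching $M_0$ of $G$ (possibly empty).}
\KwOut{A maximal matching $M$ of $G$.}
$M\leftarrow M_0$.\;
\For{$b=4,8,16,\ldots$}{
  Compute the levels for this value of $b$, and let $J$ be the largest level of a vertex.\;
  \For{$j=1,\ldots,J$}{
    Run $\Sweep(j,j)$.\;
    If $|U_{\ge j}|>n/q^j$, go to line~\ref{line:test}.\label{line:check}\;
  }
  If $J\ge1$, run $\Sweep(1,J)$.\;
  If $\vol(U)\le2qbn$, exit the loop.\label{line:test}\;
}
\ForEach{vertex $u$ that is free when the loop reaches it}{
  Scan $N(u)$, and match $u$ to a free neighbor if it has one.\label{line:greedy}\;
}
\Return $M$.\;
\end{algorithm}

\begin{theorem}\label{thm:main}
Fix $p\in(1,\infty]$, and let $\kappa$ and $q$ be as in Section~\ref{sec:sweep}. Algorithm~\ref{alg:mm} always returns a maximal matching of $G$ with at least $|M_0|$ edges, and always runs in $O(n+m)$ time. Its running time is $O(n+n\cdot\beta_p(G))$ in expectation and with probability $1-\exp(-\Omega(n^{1/(\kappa+1)}))$.
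\end{theorem}

Taking $p=\infty$, for which $\kappa=5$, gives Result~\ref{res:main}. Finite values of $p$ give Result~\ref{res:mean}. We first analyze a single attempt. Note that $J\le\log_2n$.

\begin{claim}\label{clm:attempt-time}
For every $b$ and every starting matching, all calls to $\Sweep$ in the attempt with parameter $b$ are admissible, and the attempt takes $O(nb)$ time.
\end{claim}
\begin{proof}
The call $\Sweep(1,1)$ is admissible because $|U_{\ge1}|\le n$. For $j\ge2$, we call $\Sweep(j,j)$ only after passing line~\ref{line:check} for $j-1$, and then $|U_{\ge j}|\le|U_{\ge j-1}|\le n/q^{j-1}$. We call $\Sweep(1,J)$ only after passing line~\ref{line:check} for every $j$. By Claim~\ref{clm:invariants}(iii), the bounds $|U_{\ge j}|\le n/q^j$ all still hold at that time, so this call is admissible too.

Line~\ref{line:check} takes $O(\log n)$ time using the size counters, and line~\ref{line:test} takes $O(n)$ time. By Claim~\ref{clm:sweep-time}, the total time is
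\[
O(n)+\sum_{j=1}^{J}O\big(nb/2^j+\log n\big)+O(nb)=O(nb).\qedhere
\]
\end{proof}

\begin{claim}\label{clm:attempt-success}
If $b\ge26q\beta_p$, then for every starting matching the attempt with parameter $b$ ends with $\vol(U)\le2qbn$ with probability at least $1-\delta$, where $\delta:=2\eta\log_2n$.
\end{claim}
\begin{proof}
All calls are admissible, so Lemma~\ref{lem:sweep} applies to each of them, conditioned on the history before it. By a union bound, its conclusion holds for all calls made, except with probability at most $J\eta+J\eta\le\delta$. Assume that it does.

In $\Sweep(j,j)$ every vertex of $U_{\ge j}$ has rank $j$. The lemma then says that $q^j|U_{\ge j}|\le n$, so the jump in line~\ref{line:check} is never taken. In $\Sweep(1,J)$ ranks are equal to levels, and the lemma says that $\sum_{u\in U_{\ge1}}q^{\ell(u)}\le n$. This is trivially true if $J=0$. Since $\deg(u)<bq^{\ell(u)+1}$ for every $u$,
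\[
\vol(U)\le qb\Big(|U\setminus U_{\ge1}|+\sum_{u\in U_{\ge1}}q^{\ell(u)}\Big)\le2qbn .\qedhere
\]
\end{proof}

\subsection*{Unknown $\beta_p(G)$}

It remains to account for the search over $b$ and for the final scan.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Claim~\ref{clm:invariants}(ii), $M$ is always a matching with at least $|M_0|$ edges. Line~\ref{line:greedy} frees no vertex, and it leaves a vertex free only if that vertex has no free neighbor. So the output is maximal.

Let $\hat b$ be the parameter of the last attempt. The attempts take $O(n\hat b)$ time in total, by Claim~\ref{clm:attempt-time} and the doubling of $b$. The final scan takes $O(n+\vol(U))=O(n\hat b)$ time, by line~\ref{line:test}. An attempt with parameter $b>4$ is made only if the previous one ended with $qbn<\vol(U)\le2m$. Hence the algorithm terminates, and it always takes $O(n+m)$ time.

Let $b^*$ be the smallest power of two that is at least $\max\{4,26q\beta_p\}$, so that $b^*=O(1+\beta_p)$. Claim~\ref{clm:attempt-success} holds for every starting matching, and therefore
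\[
\Pr\big[\hat b\ge2^kb^*\big]\le\delta^k\qquad\text{for every integer }k\ge1 .
\]
In particular, $\hat b\le b^*$ with probability at least $1-\delta=1-\exp(-\Omega(n^{1/(\kappa+1)}))$. If $n$ exceeds a constant depending on $p$, then $\delta\le1/4$ and
\[
\mathbb E\big[\hat b\big]\le b^*\sum_{k\ge0}(2\delta)^k\le2b^* .
\]
For smaller $n$, the $O(n+m)$ bound is a constant. So the running time is $O(nb^*)=O(n+n\beta_p)$, both in expectation and with the stated probability.
\end{proof}

\end{document}
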